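\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ubar}{\bar{\mathbf{u}}_n}
\newcommand{\un}{\mathbf{u}_n^*}

\title{A short proof of the persistence of steady-states on large networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Bramburger, Holzer and Williams states that a nondegenerate steady-state of a graphon equation persists, together with its stability, on large networks converging to the graphon. We give a short proof, after correcting one hypothesis. The correction cannot be avoided: a linear example shows that the original assumption, convergence in cut norm and in degree, does not imply the conclusion. The corrected hypothesis follows from what the original argument uses, holds almost surely for the usual random graphs, and is necessary and sufficient for a stable state to persist with a uniform spectral gap. Our proof rests on one elementary lower bound for the Jacobian of the network. Existence follows from this bound by the standard Newton argument in $\R^n$, and stability is an immediate consequence of the same bound. No Fredholm theory, spectral projections or second iterates are needed.
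\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about steady-states of network systems
\begin{equation}\label{eq:network}
 \frac{\mathrm{d}u_i}{\mathrm{d}t}=f(u_i)+\frac1n\sum_{j=1}^nA_{ij}D(u_i,u_j),\qquad i=1,\dots,n,
\end{equation}
where $f$ governs an isolated vertex, $D$ couples pairs of vertices, and $A$ is a weighted adjacency matrix. Models of oscillators, neurons and competing species take this form. When $n$ is large it is natural to replace $A$ by a graphon $W$ and to study
\begin{equation}\label{eq:graphon}
 \frac{\partial u}{\partial t}(t,x)=f(u(t,x))+\int_0^1W(x,y)D(u(t,x),u(t,y))\dd y .
\end{equation}
One then needs to know whether a steady-state $u^*$ of \eqref{eq:graphon} has a counterpart in \eqref{eq:network}.

Medvedev \cite{medvedev} justified the passage to \eqref{eq:graphon} on finite time intervals. Steady-states were taken up by Bramburger, Holzer and Williams \cite{BHW}, whose work is the closest to ours. Their Theorem~3.1 asserts that, if the linearization about $u^*$ is invertible and the networks converge in cut norm and in degree, then \eqref{eq:network} has steady-states converging uniformly to $u^*$. Their Theorem~3.2 adds that stability is inherited. The method was extended to Kuramoto networks with random frequencies and to saddle-node bifurcations in \cite{BH}. We also note recent work on the $L^2$ approximation of equilibria in an opinion model \cite{XBJ}, and on approximate fixed points under general graph limits \cite{ST}, where the fragility of exact fixed points is pointed out.

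Our aim is to prove the two theorems of \cite{BHW} as simply as possible. We must say at the outset that \cite[Theorem~3.1]{BHW} is false as printed. Rewiring one vertex while keeping its degree is invisible to both notions of convergence, but it can move the steady-state at that vertex by a fixed amount. Section~\ref{sec:counter} gives an explicit example. The gap is in the proof of \cite[Lemma~4.7]{BHW}, where the number of neighbors of a vertex \emph{in a subinterval} of $[0,1]$ is controlled using only its total degree. We prove both theorems under a hypothesis implied by the convergence of these partial degrees, with all the other assumptions unchanged. We also show that our hypothesis is necessary for a stable state to persist with a uniform spectral gap.

The proof in \cite{BHW} runs a Newton iteration with the inverse of the graphon linearization $L$. The network linearization $L_n$ is not close to $L$ as an operator in the supremum norm, and so the iteration need not contract. The authors therefore expand $L^{-1}$ in spectral projections and a Neumann series on spaces of piecewise continuous functions, show that the second iterate contracts, and finally show that the fixed point is a step function. Stability requires a separate argument in $L^2$.

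We iterate with the Jacobian of the network itself. The whole difficulty is then to bound its inverse uniformly in $n$, and this is done by combining three inequalities:
\[
 \|v\|_\infty\lesssim\|L_nv\|_\infty+\|v\|_1,\qquad
 \|v\|_1\lesssim\|Lv\|_1,\qquad
 \|(L_n-L)v\|_1\le o(1)\|v\|_\infty .
\]
The first holds because the kernel of $L_n$ is bounded, the second because $L$ is invertible, and the third is cut norm convergence. Together they give $\|v\|_\infty\lesssim\|L_nv\|_\infty$. Inserting a spectral parameter gives stability.

The ingredients have precedents. Deducing existence from a small residual and a bounded inverse is the classical scheme of Keller \cite{keller}. The substitution behind the second inequality is familiar from the numerical analysis of integral equations \cite{anselone,atkinson}, and it is used in \cite[Lemmas~4.3 and~5.1]{BHW} to show that eigenfunctions are continuous. The two facts in Lemma~\ref{lem:kernels} also have counterparts in \cite{BHW}. All of these steps are proved below, and no result of \cite{BHW} is used.

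Section~\ref{sec:graphons} collects what we need about graphons, and Section~\ref{sec:results} states the results. Existence is proved in Section~\ref{sec:existence} and stability in Section~\ref{sec:stability}. Section~\ref{sec:examples} contains the counterexample and the application to sampled graphs, and Section~\ref{sec:discussion} is a brief discussion. The appendices concern the scope of the corrected hypothesis and are not needed for the two theorems.

\section{Graphs and Graphons}\label{sec:graphons}

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Given $n$, let $x_i=(i-1)/n$ and $I_i=[x_i,x_i+1/n)$, with the point $1$ added to the last cell. We identify a vector with the step function whose value on $I_i$ is its $i$th entry. Likewise, a matrix $A_n\in[0,1]^{n\times n}$, not necessarily symmetric, defines the step kernel $W_n$ equal to $(A_n)_{ij}$ on $I_i\times I_j$.

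Let $\B$ be the space of bounded measurable functions $v:[0,1]\to\C$ with the supremum norm. Operator norms without a subscript are induced by this norm. For a bounded real kernel $U$ we write
\[
 T_Uv(x)=\int_0^1U(x,y)v(y)\dd y,\qquad
 \|U\|_{\infty\to1}=\sup_{\|v\|_\infty\le1}\|T_Uv\|_1,\qquad
 \|U\|_\square=\sup_{S,T}\Big|\int_{S\times T}U\Big|,
\]
where $S,T\subseteq[0,1]$ are measurable. The last quantity is the \emph{cut norm}, and $d_U=T_U1$ is the \emph{degree function}. We have $\|U\|_{\infty\to1}\le8\|U\|_\square$. This is the standard bound with constant $4$ for real $v$ \cite[Section~4]{janson}, applied to real and imaginary parts. We call $W$ \emph{continuous in the mean} if
\begin{equation}\label{eq:mean}
 \lim_{\delta\to0}\ \sup_{|x-x'|\le\delta}\ \int_0^1|W(x,y)-W(x',y)|\dd y=0 .
\end{equation}

\begin{lem}\label{lem:kernels}
Let $\phi:[0,1]^2\to\R$ be continuous.
\begin{enumerate}
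\item If $\|W_n-W\|_\square\to0$, then $\|(W_n-W)\phi\|_{\infty\to1}\to0$.
\item If $W$ is continuous in the mean, then $T_{W\phi}v$ is continuous for every $v\in\B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\phi=x^py^q$ the norm is at most $8\|W_n-W\|_\square$, so the claim holds for polynomials. Since $|W_n-W|\le1$, replacing $\phi$ by a polynomial uniformly within $\varepsilon$ of it changes the norm by at most $\varepsilon$.

(2) The values of $T_{W\phi}v$ at $x$ and $x'$ differ by at most
\[
 \|v\|_\infty\Big(\|\phi\|_\infty\int_0^1|W(x,y)-W(x',y)|\dd y+\sup_y|\phi(x,y)-\phi(x',y)|\Big).\qedhere
\]
\end{proof}

\section{Main Results}\label{sec:results}

\subsection{Problem setting}

We follow the notation of \cite{BHW}. For real $u\in\B$ let
\[
 F_n(u)(x)=f(u(x))+\int_0^1W_n(x,y)D(u(x),u(y))\dd y,
\]
and define $F$ in the same way with $W$ in place of $W_n$. Writing $D_1,D_2$ for the partial derivatives of $D$, the linearization of $F_n$ acts on $v\in\B$ by
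\[
 DF_n(u)v(x)=f'(u(x))v(x)+\int_0^1W_n(x,y)\big[D_1(u(x),u(y))v(x)+D_2(u(x),u(y))v(y)\big]\dd y .
\]
The restriction of $F_n$ to step functions is the right-hand side $G_n:\R^n\to\R^n$ of \eqref{eq:network} with $A=A_n$. For $\bu\in\R^n$, the restriction of $DF_n(\bu)$ to step functions is the Jacobian matrix $DG_n(\bu)$.

Given a continuous $u^*$, put $\phi_0(x,y)=D(u^*(x),u^*(y))$ and $\phi_k(x,y)=D_k(u^*(x),u^*(y))$ for $k=1,2$. Then
\begin{equation}\label{eq:split}
 L:=DF(u^*)=-Q+K,\qquad Q=-f'(u^*)-T_{W\phi_1}1,\qquad K=T_{W\phi_2},
\end{equation}
where the function $Q$ acts by multiplication. Replacing $W$ by $W_n$ defines $L_n=DF_n(u^*)=-Q_n+K_n$. Finally, let $\ubar=(u^*(x_i))_{i=1}^n$ and $\omega_n=\|\ubar-u^*\|_\infty$, so that $\omega_n\to0$.

\subsection{Assumptions and Main Results}

The first three hypotheses are taken from \cite{BHW}.

\begin{hyp}\label{hyp:smooth}
The functions $f$ and $D$ are differentiable, and their derivatives are locally Lipschitz.
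\end{hyp}

\begin{hyp}\label{hyp:graphon}
The graphon $W$ is continuous in the mean, and $\|W_n-W\|_\square\to0$.
\end{hyp}

\begin{hyp}\label{hyp:state}
The function $u^*$ is continuous and $F(u^*)=0$. The operator $L$ has a bounded inverse on $C[0,1]$, and $Q>0$ on $[0,1]$.
\end{hyp}

The only further assumption in \cite{BHW} is
\begin{equation}\label{eq:degree}
 \|d_{W_n}-d_W\|_\infty\to0 .
\end{equation}
We show in Section~\ref{sec:counter} that this is not enough. What the argument there really uses is
\begin{equation}\label{eq:partial}
 \sup_{x\in[0,1]}\Big|\int_0^t\big[W_n(x,y)-W(x,y)\big]\dd y\Big|\to0\qquad\text{for every }t\in[0,1],
\end{equation}
of which \eqref{eq:degree} is the case $t=1$. We need only the following consequence of \eqref{eq:partial}; see Proposition~\ref{prop:scope}.

\begin{hyp}\label{hyp:vertex}
We have $\|F_n(u^*)\|_\infty\to0$ and $\liminf_{n\to\infty}\inf_xQ_n(x)>0$.
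\end{hyp}

\begin{thm}\label{thm:existence}
Assume Hypotheses~\ref{hyp:smooth}--\ref{hyp:vertex}. There are constants $\rho_*,C>0$ such that, for all large $n$, exactly one $\un\in\R^n$ satisfies $G_n(\un)=0$ and $\|\un-u^*\|_\infty\le\rho_*$. Moreover,
\[
 \|\un-u^*\|_\infty\le C\big(\|F_n(u^*)\|_\infty+\omega_n\big)\to0 .
\]
\end{thm}

In particular, for every $\rho>0$ we have $\|\un-u^*\|_\infty<\rho$ for all large $n$, which is the conclusion of \cite[Theorem~3.1]{BHW}. Call $L$ \emph{stable} if its spectrum on $C[0,1]$ lies in $\{\operatorname{Re}\lambda<-\gamma\}$ for some $\gamma>0$.

\begin{thm}\label{thm:stability}
Assume Hypotheses~\ref{hyp:smooth}--\ref{hyp:vertex} and let $L$ be stable. There is a $\gamma>0$ such that, for all large $n$, every eigenvalue of $DG_n(\un)$ has real part less than $-\gamma$. Hence $\un$ is an asymptotically stable steady-state of \eqref{eq:network}.
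\end{thm}

The next result, proved in Appendix~\ref{app:scope}, shows how Hypothesis~\ref{hyp:vertex} is verified and why it is the right assumption.

\begin{prop}\label{prop:scope}
Assume Hypotheses~\ref{hyp:smooth}--\ref{hyp:state}.
\begin{enumerate}
\item Hypothesis~\ref{hyp:vertex} holds if \eqref{eq:partial} holds. It also holds if \eqref{eq:degree} holds and $u^*$ is constant.
\item Conversely, suppose that $G_n(\un)=0$ for large $n$ and $\|\un-u^*\|_\infty\to0$. Then $\|F_n(u^*)\|_\infty\to0$. If also the eigenvalues of $DG_n(\un)$ have real parts at most $-\gamma$ for some fixed $\gamma>0$ and all large $n$, then Hypothesis~\ref{hyp:vertex} holds.
\end{enumerate}
\end{prop}

Thus, when $L$ is stable, Hypothesis~\ref{hyp:vertex} is \emph{equivalent} to persistence with a uniform spectral gap, which is what the proofs in \cite[Sections~4 and~5]{BHW} set out to establish. Without Hypothesis~\ref{hyp:vertex}, and in particular under the assumptions as printed in \cite{BHW}, the following remains true. The proof is in Appendix~\ref{app:most}.

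\begin{cor}\label{cor:most}
Assume only Hypotheses~\ref{hyp:smooth}--\ref{hyp:state}. There are vectors $\un\in\R^n$ with $\|\un-u^*\|_\infty\to0$ such that $G_n(\un)_i=0$ for all but $o(n)$ indices $i$.
\end{cor}

\section{Proof of Theorem~\ref{thm:existence}}\label{sec:existence}

We record three immediate bounds, use them to bound the linearization from below, and then apply Newton's method.

\subsection{Preliminary Facts}

By Lemma~\ref{lem:kernels}(2), $Q$ is continuous and $K$ maps $\B$ into $C[0,1]$. Since $W$ and $W_n$ take values in $[0,1]$, the constant $b=\|\phi_2\|_\infty$ satisfies
\begin{equation}\label{eq:K}
 \|Kv\|_\infty\le b\|v\|_1,\qquad\|K_nv\|_\infty\le b\|v\|_1 .
\end{equation}
From \eqref{eq:split} we have $(L_n-L)v=v\,T_{(W_n-W)\phi_1}1+T_{(W_n-W)\phi_2}v$. Lemma~\ref{lem:kernels}(1) therefore gives numbers $\varepsilon_n\to0$ such that
\begin{equation}\label{eq:cut}
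 \|(L_n-L)v\|_1\le\varepsilon_n\|v\|_\infty\qquad\text{for all }v\in\B .
\end{equation}
Finally, Hypothesis~\ref{hyp:smooth} gives an $\ell>0$, independent of $n$, such that
\begin{equation}\label{eq:lip}
 \|F_n(u)-F_n(z)\|_\infty\le\ell\|u-z\|_\infty,\qquad
 \|DF_n(u)-DF_n(z)\|\le\ell\|u-z\|_\infty
\end{equation}
for all real $u,z\in\B$ within distance $1$ of $u^*$.

\subsection{A lower bound for the linearization}

\begin{lem}\label{lem:key}
Given $c,m>0$, there are $M>0$, $r\in(0,1]$ and $N$ with the following property. Let $n\ge N$, and let $\lambda\in\C$ satisfy
\[
 |Q+\lambda|\ge c\ \text{ and }\ |Q_n+\lambda|\ge c\ \text{ on }[0,1],\qquad
 \|(L-\lambda)^{-1}\|\le m\ \text{ on }C[0,1].
\]
Then, for every real $u\in\B$ with $\|u-u^*\|_\infty\le r$ and every $v\in\B$,
\[
 \|v\|_\infty\le M\|(DF_n(u)-\lambda)v\|_\infty .
\]
\end{lem}

\begin{proof}
The function $w=Kv/(Q+\lambda)$ is continuous, and \eqref{eq:split} gives
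\[
 (L-\lambda)v=(Q+\lambda)(w-v),\qquad(L-\lambda)w=K(w-v).
\]
By the second identity and \eqref{eq:K}, $\|w\|_\infty\le mb\|w-v\|_1$. By the first, with $a=(1+mb)/c$,
\begin{equation}\label{eq:L1}
 \|v\|_1\le\|w\|_\infty+\|w-v\|_1\le(1+mb)\|w-v\|_1\le a\|(L-\lambda)v\|_1 .
\end{equation}
Now let $g=(L_n-\lambda)v$, so that $(Q_n+\lambda)v=K_nv-g$. Using \eqref{eq:K}, \eqref{eq:L1} and \eqref{eq:cut} in turn,
\[
 c\|v\|_\infty\le\|g\|_\infty+b\|v\|_1\le(1+ab)\|g\|_\infty+ab\,\varepsilon_n\|v\|_\infty .
\]
By \eqref{eq:lip}, $\|g\|_\infty\le\|(DF_n(u)-\lambda)v\|_\infty+\ell r\|v\|_\infty$. Choose $r$ and $N$ so that $(1+ab)\ell r+ab\,\varepsilon_n\le c/2$ for $n\ge N$. The claim follows with $M=2(1+ab)/c$.
\end{proof}

\subsection{Finite-dimensional solution}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Hypotheses~\ref{hyp:state} and~\ref{hyp:vertex} allow us to apply Lemma~\ref{lem:key} with $\lambda=0$ for all large $n$. Set $\rho_*=\min\{r,1/(4M\ell)\}$ and
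\[
 S=\{\bu\in\R^n:\|\bu-u^*\|_\infty\le\rho_*\}.
\]
This set is closed and convex, and it contains $\ubar$ for large $n$. By the lemma the square matrix $J=DG_n(\ubar)$ is injective, hence invertible, and $\|J^{-1}\|\le M$.

Let $\mathcal T(\bu)=\bu-J^{-1}G_n(\bu)$. For $\bu\in S$, \eqref{eq:lip} gives
\[
 \|D\mathcal T(\bu)\|=\|J^{-1}(J-DG_n(\bu))\|\le2M\ell\rho_*\le\tfrac12,
\]
so $\mathcal T$ is $\frac12$-Lipschitz on $S$. Also $\|G_n(\ubar)\|_\infty\le\|F_n(u^*)\|_\infty+\ell\omega_n$. Hence, for $\bu\in S$,
\begin{equation}\label{eq:selfmap}
 \|\mathcal T(\bu)-u^*\|_\infty\le\tfrac12\|\bu-\ubar\|_\infty+M\|G_n(\ubar)\|_\infty+\omega_n
 \le\tfrac12\|\bu-u^*\|_\infty+\delta_n,
\end{equation}
where $\delta_n=M\|F_n(u^*)\|_\infty+(M\ell+\frac32)\omega_n\to0$. Once $\delta_n\le\rho_*/2$, the map $\mathcal T$ is a contraction of $S$ into itself. Its fixed point $\un$ is the only zero of $G_n$ in $S$, and \eqref{eq:selfmap} gives $\|\un-u^*\|_\infty\le2\delta_n$.
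\end{proof}

\section{Proof of Theorem~\ref{thm:stability}}\label{sec:stability}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Choose $\gamma>0$ so small that the half-plane $\Lambda=\{\operatorname{Re}\lambda\ge-\gamma\}$ misses the spectrum of $L$, and that $Q\ge2\gamma$ and $Q_n\ge2\gamma$ for large $n$. The function $\lambda\mapsto\|(L-\lambda)^{-1}\|$ is continuous on $\Lambda$ and vanishes at infinity, so it is bounded there by some $m$. Lemma~\ref{lem:key}, with this $m$ and $c=\gamma$, thus applies to all $\lambda\in\Lambda$ at once. For large $n$ we may take $u=\un$, because $\|\un-u^*\|_\infty\to0$. Therefore $DG_n(\un)-\lambda$ is injective on $\C^n$ for every $\lambda\in\Lambda$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{One rewired vertex}\label{sec:counter}

We show that Hypotheses~\ref{hyp:smooth}--\ref{hyp:state} and \eqref{eq:degree} do not imply persistence. Take
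\[
 f(u)=1-u,\qquad D(u,v)=v,\qquad W(x,y)=xy,\qquad u^*(x)=1+\tfrac34x .
\]
Since $\int_0^1yu^*(y)\dd y=\frac34$, we have $F(u^*)=0$. Moreover $Q=1$ and $Lv=-v+x\int_0^1yv(y)\dd y$, so the spectrum of $L$ is $\{-1,-\frac23\}$. Thus Hypotheses~\ref{hyp:smooth} and~\ref{hyp:state} hold, and $L$ is stable. Define symmetric matrices by
\[
 (A_n)_{ij}=x_ix_j\quad(i,j<n),\qquad(A_n)_{nj}=(A_n)_{jn}=\tfrac12\quad(1\le j\le n).
\]
Outside the last row and column, $|W_n-W|\le2/n$. Hence $\|W_n-W\|_\square\le4/n$, and $|d_{W_n}-d_W|\le3/n$ outside the last cell. On the last cell $d_{W_n}=\frac12$ and $d_W(x)=\frac x2$, so the same bound holds there. All the assumptions of \cite[Theorem~3.1]{BHW} are therefore satisfied.

Now let $G_n(\bu)=0$ and put $\rho=\|\bu-u^*\|_\infty$. Since $u^*(1)=\frac74$ and $\int_0^1u^*=\frac{11}8$, the equation at the last vertex gives
\[
 \frac74-\rho\le u_n=1+\frac1{2n}\sum_{j=1}^nu_j\le\frac{27}{16}+\frac\rho2 .
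\]
So $\rho\ge\frac1{24}$ for every $n$ and every steady-state, contrary to that theorem. Here $F_n(u^*)(1)=-\frac1{16}$ for all $n$, so Hypothesis~\ref{hyp:vertex} fails, as do Lemmas~4.7 and~4.9 of \cite{BHW}.

\subsection{Deterministic and random graphs}\label{sec:sampled}

The applications to sampled graphs survive the correction. Let $W$ be continuous, or a ring graphon $W(x,y)=R(|x-y|)$ with $R$ piecewise continuous. These classes include the Erd\H{o}s--R\'enyi and small-world graphons. We verify Hypothesis~\ref{hyp:graphon} and \eqref{eq:partial} for both constructions in \cite[Section~2.2]{BHW}.

First let $(A_n)_{ij}=W(x_i,x_j)$. Both \eqref{eq:partial} and cut norm convergence follow from
\begin{equation}\label{eq:rows}
 \sup_x\int_0^1|W_n(x,y)-W(x,y)|\dd y\to0 .
\end{equation}
For continuous $W$, \eqref{eq:mean} and \eqref{eq:rows} follow from uniform continuity. For a ring graphon, let $\theta_\delta(s)$ be the oscillation of $R$ on $[s-\delta,s+\delta]\cap[0,1]$. The supremum in \eqref{eq:mean} is at most $2\int_0^1\theta_\delta$, and that in \eqref{eq:rows} is at most $2\int_0^1\theta_{1/n}$. These tend to zero by dominated convergence.

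Next let $A_n$ be symmetric with zero diagonal, its entries above the diagonal being independent Bernoulli variables with means $W(x_i,x_j)$. Hoeffding's inequality \cite{hoeffding} says that a sum of independent variables, with ranges in intervals of lengths $l_k$, deviates from its mean by more than $s$ with probability at most $2\exp(-2s^2/\sum l_k^2)$. For $E=A_n-\mathbb EA_n$ and $\varepsilon>0$, union bounds give
\[
 \mathbb P\Big(\max_{i,k}\Big|\sum_{j\le k}E_{ij}\Big|>\varepsilon n\Big)\le2n^2e^{-2\varepsilon^2n},\qquad
 \mathbb P\Big(\max_{S,T}\Big|\sum_{i\in S,\,j\in T}E_{ij}\Big|>\varepsilon n^2\Big)\le2\cdot4^ne^{-\varepsilon^2n^2},
\]
where $S,T\subseteq\{1,\dots,n\}$. Both bounds are summable in $n$. The cut norm of a step kernel is attained on unions of cells, and the diagonal and a partial cell contribute only $O(1/n)$. By the Borel--Cantelli lemma and \eqref{eq:rows}, cut norm convergence and \eqref{eq:partial} hold almost surely.

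Thus, under Hypotheses~\ref{hyp:smooth} and~\ref{hyp:state}, Theorems~\ref{thm:existence} and~\ref{thm:stability} apply to the deterministic graphs, and almost surely to the random ones.

\section{Discussion}\label{sec:discussion}

The proof separates the roles of the two convergence assumptions. The cut norm controls the network on average and enters only through \eqref{eq:cut}. Hypothesis~\ref{hyp:vertex} controls each individual vertex, which any conclusion in the supremum norm requires. The bound \eqref{eq:K} connects the two. For existence alone the signs of $Q$ and $Q_n$ play no part: the same proof works whenever $|Q|$ and $|Q_n|$ are bounded away from zero.

Two situations are not treated here. For sparse graphs the rescaled kernels are unbounded, so \eqref{eq:K} is lost. For systems with a continuous symmetry, such as the Kuramoto model, $L$ has a kernel and Hypothesis~\ref{hyp:state} fails until the symmetry is factored out, as discussed in \cite[Appendix~C]{BHW}.

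\appendix

\section{Proof of Proposition~\ref{prop:scope}}\label{app:scope}

(1) Since $F(u^*)=0$,
\begin{equation}\label{eq:residual}
 F_n(u^*)=T_{(W_n-W)\phi_0}1,\qquad Q-Q_n=T_{(W_n-W)\phi_1}1 .
\end{equation}
As $\min Q>0$, it suffices to show that $\|T_{(W_n-W)\phi}1\|_\infty\to0$ for $\phi=\phi_0,\phi_1$. If $u^*$ is constant then so is $\phi$, and this follows from \eqref{eq:degree}. Now assume \eqref{eq:partial}. Given $\varepsilon>0$, choose $0=t_0<\dots<t_p=1$ such that $|\phi(x,y)-\phi(x,t_k)|\le\varepsilon$ for all $x$ and all $y\in[t_{k-1},t_k]$. Then
\[
 \|T_{(W_n-W)\phi}1\|_\infty\le\varepsilon+\|\phi\|_\infty\sum_{k=1}^p\sup_x\Big|\int_{t_{k-1}}^{t_k}\big[W_n(x,y)-W(x,y)\big]\dd y\Big|,
\]
and the sum tends to zero.

(2) By \eqref{eq:lip}, $\|F_n(u^*)\|_\infty\le\ell\|\un-u^*\|_\infty\to0$. For the second claim we use a resolvent bound of Gil' \cite[Section~2.1]{gil}. If $J$ is a square matrix and $\lambda$ has distance $d>0$ from its spectrum, then
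\begin{equation}\label{eq:gil}
 \|(J-\lambda)^{-1}\|_2\le\sum_{k=0}^\infty\frac{\|J-J^*\|_{\mathrm{HS}}^k}{\sqrt{k!}\;d^{k+1}},
\end{equation}
where $\|\cdot\|_2$ and $\|\cdot\|_{\mathrm{HS}}$ are the spectral and Hilbert--Schmidt norms.

Write $J=DG_n(\un)=-\operatorname{diag}(q)+B$, where $B$ collects the terms containing $D_2$. Then $|B_{ij}|\le\beta/n$ with $\beta$ independent of $n$, so $\|J-J^*\|_{\mathrm{HS}}\le2\beta$. Also $\|q-Q_n\|_\infty\to0$ by Hypothesis~\ref{hyp:smooth}. Suppose that $q_i\le\gamma/2$ for some $i$. Then $\lambda=-q_i$ has distance at least $\gamma/2$ from the spectrum of $J$, so \eqref{eq:gil} bounds $\|(J-\lambda)^{-1}\|_2$ in terms of $\beta$ and $\gamma$ alone. But $J-\lambda$ maps the $i$th basis vector $e_i$ to $Be_i$, whose Euclidean norm is at most $\beta/\sqrt n$. This is impossible for large $n$. Hence $\liminf_n\inf_xQ_n(x)\ge\gamma/2$.\qed

\section{Proof of Corollary~\ref{cor:most}}\label{app:most}

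Let $h_n=|F_n(u^*)|+|Q_n-Q|$ and $\eta_n=\|h_n\|_1^{1/2}$. By \eqref{eq:residual} and Lemma~\ref{lem:kernels}(1), $\eta_n\to0$. Call $i$ \emph{bad} if $h_n>\eta_n$ throughout $I_i$. By Markov's inequality at most $\eta_nn$ indices are bad. The row $W_n(x,\cdot)$ does not change as $x$ moves within a cell, and $f(u^*)$, $f'(u^*)$, $\phi_0$, $\phi_1$ and $Q$ are uniformly continuous. Hence $h_n\le\eta_n+o(1)$ uniformly on the cells that are not bad.

For each bad $i$, replace the $i$th row of $A_n$ by the entries $n\int_{I_j}W(x_i,y)\dd y$, and call the new step kernel $\widetilde W_n$. Then $\|\widetilde W_n-W_n\|_\square\le\eta_n$, so Hypothesis~\ref{hyp:graphon} still holds. For $x$ in a bad cell $I_i$ and $\phi=\phi_0,\phi_1$, uniform continuity of $\phi$ and \eqref{eq:mean} give
\[
 \int_0^1\widetilde W_n(x,y)\phi(x,y)\dd y=\int_0^1W(x_i,y)\phi(x,y)\dd y+o(1)=\int_0^1W(x,y)\phi(x,y)\dd y+o(1),
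\]
uniformly in $x$ and $i$. By \eqref{eq:residual}, the modified matrices satisfy Hypothesis~\ref{hyp:vertex}. Theorem~\ref{thm:existence}, which does not require symmetry, gives steady-states of the modified systems that converge uniformly to $u^*$. They satisfy the original equation at every index that is not bad.\qed

\end{document}
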